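\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ass}[1]{\textup{\textbf{(#1)}}}
\newcommand{\cint}{{\textstyle\int_0^t}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\allowdisplaybreaks

\begin{document}

\title[Tensorial estimates at critical regularity]{Tensorial product, trace, and elliptic estimates on evolving surfaces of critical regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the bilinear Besov estimates of Klainerman--Rodnianski and Shao on a foliation of surfaces whose second fundamental form obeys only the scale-invariant bounds $k \in L^\infty_x L^1_t$ and $\nabla k \in L^2_x L^1_t$. No derivative of the initial metric is controlled, and no extra integrability is required of the curl of $k$. The sharp trace theorem follows if the initial Gauss curvature is bounded in $H^{-1}$. Examples show that the exponents $2$ and $-1$ cannot be lowered. On spheres, we prove Besov estimates for all four symmetric Hodge operators with no smallness assumption, and we show that the curvature norm appearing in the $B^0_{2,1}$-estimate is necessary.
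\end{abstract}

\maketitle

\section{Introduction}

This paper concerns geometric versions of three endpoint inequalities. On $[0,1] \times \R^2$, Klainerman and Rodnianski \cite{KRt} proved the bilinear trace estimate
\begin{equation} \label{i.bil}
\Big\| \int_0^1 \partial_t \phi \cdot \psi \, dt \Big\|_{B^0_{2,1}(\R^2)} \lesssim \|\phi\|_{H^1} \|\psi\|_{H^1}.
\end{equation}
It leads to the sharp trace estimate: if $\nabla \psi = \partial_t \psi_1 + \psi_2$, then
\begin{equation} \label{i.trace}
\|\psi\|_{L^\infty_x L^2_t} \lesssim \|\psi\|_{H^1} + \|\psi_1\|_{H^1} + \|\psi_2\|_{L^2_t B^0_{2,1}}.
\end{equation}
The third is the Hodge estimate for $1$-forms on the round sphere,
\begin{equation} \label{i.ell}
\|\nabla X\|_{B^0_{2,1}} \lesssim \|\dv X\|_{B^0_{2,1}} + \|\curl X\|_{B^0_{2,1}}.
\end{equation}
Replace the functions by tensor fields on a closed surface with a time-dependent metric $\gamma$, and define all norms covariantly. We address two questions.
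\begin{enumerate}
\item Do \eqref{i.bil}--\eqref{i.ell} survive when $\gamma$ is controlled only at the level dictated by scaling, that is, with one spatial derivative in $L^2$?
\item Can one go below that level?
\end{enumerate}
The positive results are Theorems \ref{t.leaf}, \ref{t.embed}, \ref{t.main}, \ref{t.trace}, and \ref{t.hodge}. The obstructions are Theorems \ref{t.nec} and \ref{t.sharp}.

\subsection{Background}

Estimates of this kind are used to control null hypersurfaces in vacuum spacetimes by their curvature flux \cite{KRc}. They were first proved in \cite{KRt}, using the geometric Littlewood--Paley theory of \cite{KRg}, under assumptions on the Ricci coefficients and the curvature of a geodesically foliated null hypersurface. Wang \cite{W1,W2} treated cones with a vertex and time foliations, compared geometric with coordinate Besov norms, and proved Hodge estimates with lower-order errors.

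Shao \cite{S} then established the estimates for abstract foliations. His theorems are the ones applied in the later works \cite{AS,CG}, and they are the most general that we know of. His proof reduces tensors to scalars by means of parallel frames whose connection coefficients lie in $L^q_x$ for some $q>2$. Such frames require extra regularity of both the initial metric and the curl of the second fundamental form $k$. On null cones, the latter is extracted from the Codazzi equation. As explained in \cite[Sect.~1.3]{S}, the reduction breaks down at $q=2$, which is all that the natural bound on $\nabla k$ provides. The Hodge estimates of \cite{S} require, in addition, that the Gauss curvature $\mc{K}$ be a small perturbation of a positive function, at the level of $H^{-1/2}$.

\subsection{The Results}

We show that the estimates hold at the endpoint $q=2$. Assume that the initial metric is uniformly comparable to the Euclidean one in finitely many charts, and that
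\begin{equation} \label{i.hyp}
\|k\|_{L^\infty_x L^1_t} + \|\nabla k\|_{L^2_x L^1_t} \leq B,
\end{equation}
with $B$ arbitrary. Both norms are invariant under dilations of $\gamma$ and reparametrizations of $t$. Our conclusions compare with those of \cite{S} as follows.
\begin{itemize}
\item All the product estimates of \cite[Thms.~3.6, 5.4, 5.5]{S}, including the analogue of \eqref{i.bil}, hold with no further hypothesis. The analogue of \eqref{i.bil} is false if $L^2_x$ in \eqref{i.hyp} is replaced by $L^q_x$ with $q<2$.
\item The sharp trace theorem \cite[Thm.~5.7]{S} holds if, moreover, the initial curvature is bounded in $H^{-1}$. The factor $1 + \|k\|_{L^2_x L^\infty_t}$ in that theorem is removed. A bound in $H^{-1-\varepsilon}$ does not suffice.
\item On spheres, the analogue of \eqref{i.ell} holds for all four Hodge operators when $\mc{K}$ is bounded in $B^{-1}_{2,1}$. Compared with \cite[Thm.~6.11]{S}, this saves half a derivative, removes smallness and positivity, and includes the operator $\mc{D}_2^*$. We also treat all orders $s \in (-1,1)$ and prove a converse.
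\end{itemize}
The hypotheses below are arranged so that each of the six main theorems of \cite{S} is a special case. These are results about the analytic estimates. We claim no new theorem on the Einstein equations.

\subsection{Ideas of the Proofs}

We never pass to scalar components. The heat semigroup of a metric connection is dominated by the scalar one \cite{HSU}, so the $L^2$--$L^\infty$ Bernstein inequality holds for tensors without the curvature assumptions made for it in \cite{KRg,S}. It follows that two connections differing by an $L^2$ form have the same Besov spaces of order $|s|<1$. Using parallel transport in $t$, as in \cite{S}, we may therefore freeze the connection at $t=0$.

The real difficulty is that the right side of \eqref{i.bil} has order $s=1$, where this comparison is unavailable. We show that \eqref{i.bil} needs only half a derivative in $t$ together with half a derivative in $x$, and that this mixed regularity does survive the freezing (Proposition \ref{p.mixed}). The proof truncates each time frequency along the level sets of a maximal function.

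For \eqref{i.trace}, we also need an elliptic estimate when $\mc{K}$ is large in $H^{-1}$. It comes from a logarithmically weighted Bochner identity. For \eqref{i.ell}, we use Shao's idea of a conformal renormalization, but we remove the whole nonconstant part of $\mc{K}$. The Gauss--Bonnet theorem then supplies the positivity.

\subsection{Outline}

Section \ref{s.surf} deals with a single surface, and Section \ref{s.fol} with estimates that hold leaf by leaf. Section \ref{s.ev} introduces the evolutionary hypotheses and the frozen connection. The product and trace theorems are proved in Section \ref{s.main}, and the Hodge estimates in Section \ref{s.sph}. Section \ref{s.ex} contains the counterexamples. The mixed derivative estimate is proved in Appendix \ref{s.app}.

\subsection{Notations}

Throughout, $\mc{S}$ is a closed, connected, oriented surface, and all given metrics and fields are smooth. Implicit constants may depend on the parameters $C,N,B$ in the hypotheses, on tensor ranks, and on the order $s$. They never depend on the length $\delta$ of the time interval. Dyadic indices are nonnegative integers. For an operator, $\|\cdot\|$ is its norm between the relevant $L^2$-spaces.

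\section{Analysis on a Surface} \label{s.surf}

\subsection{The Regularity Condition}

Following \cite{S}, we say that a metric $h$ on $\mc{S}$ satisfies \ass{r0}, with constants $C$ and $N$, if:
\begin{itemize}
\item Its area lies in $[C^{-1},C]$.
\item $\mc{S}$ is covered by $N$ charts in which the eigenvalues of $(h_{ab})$ lie in $[C^{-1},C]$.
\item Some subordinate partition of unity has first coordinate derivatives bounded by $C$.
\end{itemize}
The partition of unity transfers the Nash inequality and the Gagliardo--Nirenberg inequality with its sharp growth in $q$ (see \cite{O}) from $\R^2$. For scalar $f$ and $2 \leq q < \infty$, with constants independent of $q$,
\begin{equation} \label{e.sob}
\|f\|_{L^2}^2 \lesssim \|f\|_{H^1} \|f\|_{L^1}, \qquad \|f\|_{L^q} \lesssim \sqrt{q} \, \|f\|_{H^1}^{1-2/q} \|f\|_{L^2}^{2/q}.
\end{equation}
The Poincar\'e constant is also controlled. Indeed, at each point some member of the partition is at least $1/N$, so that point is the center of a coordinate disc of radius $\simeq 1$. Boundedly many of the concentric discs of half the radius cover $\mc{S}$. Since $\mc{S}$ is connected, the Euclidean Poincar\'e inequalities on the full discs can be chained together.

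\subsection{Littlewood--Paley Theory}

A \emph{bundle} will mean a real vector bundle with a fiber metric and a compatible connection $\nabla$. Put $\Delta = -\nabla^* \nabla$ and $\|F\|_{H^s} = \|(1-\Delta)^{s/2} F\|_{L^2}$. Fix a smooth partition of unity $(\varsigma_j)_{j \geq 0}$ on $[0,\infty)$, with $\varsigma_0$ supported in $[0,4]$ and $\varsigma_j$ in $[4^{j-1},4^{j+1}]$ for $j \geq 1$. Define
\[
P_j = \varsigma_j(-\Delta), \qquad P_{\sim j} = \sum_{|l-j| \leq 1} P_l, \qquad \|F\|_{B^{a,s}} = \big\| 2^{sj} \|P_j F\|_{L^2} \big\|_{\ell^a_j}.
\]
This is the geometric $B^s_{2,a}$-norm of \cite{S}, up to an immaterial choice of cutoffs. We have $P_j = P_j P_{\sim j}$, and $P_j$ commutes with parallel bundle maps such as contractions. We also set
\[
\|F\|_M = \|F\|_{L^\infty} + \|\nabla F\|_{L^2}.
\]

\begin{lemma} \label{l.bern}
Assume \ass{r0}, and let $F$ be a section of any bundle. Then $\|P_j F\|_{L^2} \lesssim 2^{-j} \|F\|_{H^1}$. If $F$ has spectral support in $[0,4^{j+2}]$, then
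\[
\|F\|_{L^\infty} + \|F\|_{H^1} \lesssim 2^j \|F\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Only the $L^\infty$-bound goes beyond the spectral theorem. By \cite{HSU}, $|e^{\tau \Delta} G| \leq e^{\tau \Delta} |G|$ pointwise, with the scalar semigroup on the right. By the Nash inequality, the latter maps $L^2$ to $L^\infty$ with norm $\lesssim \tau^{-1/2}$ for $0<\tau \leq 1$; see \cite[Sect.~2.4]{D}. Take $\tau = 4^{-j}$ and $G = e^{-\tau \Delta} F$.
\end{proof}

The next lemma handles products, changes of connection, and changes of metric at once.

\begin{lemma} \label{l.int}
Let $h \simeq h'$ satisfy \ass{r0}, and suppose that the ratio $\mc{J}$ of the area form of $h'$ to that of $h$ obeys $\|d\mc{J}\|_{L^2} \lesssim 1$. Let $E,E'$ be bundles, and define $P_j$ from $(h,E)$ and $P'_j$ from $(h',E')$. For any section $\Phi$ of $\operatorname{Hom}(E,E')$, with the induced connection,
\begin{equation} \label{e.int}
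\|P'_j \Phi P_l\| \lesssim 2^{-|j-l|} \|\Phi\|_M.
\end{equation}
\end{lemma}

\begin{proof}
The Leibniz rule and Lemma \ref{l.bern} give
\[
\|\Phi P_l F\|_{H^1} \lesssim \|\Phi\|_{L^\infty} \|P_l F\|_{H^1} + \|\nabla \Phi\|_{L^2} \|P_l F\|_{L^\infty} \lesssim 2^l \|\Phi\|_M \|F\|_{L^2},
\]
which settles the case $j \geq l$. If $j<l$, apply that case to the adjoint $P_l \mc{J} \Phi^* P'_j$, noting that $\|\mc{J} \Phi^*\|_M \lesssim \|\Phi\|_M$.
\end{proof}

Taking $\Phi$ to be multiplication by the factor of lower frequency, we obtain
\begin{equation} \label{e.tri}
\|P_j (P_l F \otimes P_m G)\|_{L^2} \lesssim 2^{\min(l,m)} 2^{-|j - \max(l,m)|} \|P_{\sim l} F\|_{L^2} \|P_{\sim m} G\|_{L^2}.
\end{equation}

\subsection{Curvature in $H^{-1}$}

The usual Bochner identity pairs $\mc{K}$ with $|\nabla f|^2$, whose $H^1$-norm is not controlled by that of $\nabla f$. A logarithm repairs this.

\begin{proposition} \label{p.log}
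Assume \ass{r0} and $\|\mc{K}\|_{H^{-1}} \leq B$. Then, on scalar functions,
\begin{align}
\label{e.grad} \|P_m \nabla P_j\| &\lesssim 2^j 2^{-|m-j|/2}, \\
\label{e.emb} \|f\|_{L^\infty} &\lesssim \|\nabla f\|_{B^{1,0}} + \|f\|_{L^1}.
\end{align}
\end{proposition}

\begin{proof}
For $m \leq j$, \eqref{e.grad} follows from $\|P_m \nabla\| = \|\nabla^* P_m\| \lesssim 2^m$. Let $m>j$, normalize $\|f\|_{L^2} = 4^{-j}$, and put $X = \nabla P_j f$ and $H = \nabla X$. Then $H$ is symmetric, $\|X\|_{L^2} \lesssim 2^{-j}$, and $\|\tr H\|_{L^2} \lesssim 1$.

Let $\sigma = |X|^2$, $v = \log(1+\sigma)$, and $Y = (\tr H) X - HX$. The Ricci identity and the Cayley--Hamilton theorem give, respectively,
\[
\dv Y = 2 \det H - \mc{K} \sigma, \qquad \langle Y, \nabla \sigma \rangle = 2 \sigma \det H.
\]
Since $v/\sigma$ is a smooth function of $\sigma \geq 0$, integrating $\dv (vY/\sigma)$ yields
\[
\int_{\mc{S}} \frac{(\tr H)^2 - |H|^2}{1+\sigma} = \int_{\mc{S}} \mc{K} v.
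\]
Set $A = \int |H|^2/(1+\sigma)$. We have $v \leq |X|$ and $\|\nabla v\|_{L^2} \leq 2A^{1/2}$, so the identity gives $A \lesssim 1 + A^{1/2}$. Hence $A \lesssim 1$ and $\|v\|_{H^1} \lesssim 1$. By \eqref{e.sob}, for some $c \lesssim 1$,
\[
\int |X|^4 = \int (e^v - 1)^2 \leq \sum_{q \geq 2} \frac{2^q}{q!} \|v\|_{L^q}^q \leq \sum_{q \geq 2} \frac{(c \sqrt{q})^q}{q!} \|v\|_{L^2}^2 \lesssim 4^{-j}.
\]
For $\lambda \geq 1$, let $X_\lambda = (1 + \sigma/\lambda^2)^{-1/2} X$. Then
\[
|\nabla X_\lambda| \leq 2 \lambda (1+\sigma)^{-1/2} |H|, \qquad |X - X_\lambda| \leq \lambda^{-1} |X|^2.
\]
Therefore $\|P_m X\|_{L^2} \lesssim 2^{-m} \lambda + 2^{-j} \lambda^{-1}$. The choice $\lambda = 2^{(m-j)/2}$ proves \eqref{e.grad}.

For $j \geq 1$, write $P_j f = (-\Delta)^{-1} \sum_m P_j \nabla^* P_m \nabla f$. By Lemma \ref{l.bern} and the adjoint of \eqref{e.grad},
\[
\|P_j f\|_{L^\infty} \lesssim 2^j \|P_j f\|_{L^2} \lesssim \sum_m 2^{-|m-j|/2} \|P_{\sim m} \nabla f\|_{L^2}.
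\]
Also, $\|P_0 f\|_{L^\infty} \lesssim \|f\|_{L^1}$, by Lemma \ref{l.bern} and its dual. Summing gives \eqref{e.emb}.
\end{proof}

\section{Foliations} \label{s.fol}

\subsection{Horizontal Fields and Norms}

Let $\mc{N} = [0,\delta] \times \mc{S}$. A \emph{horizontal field} $\Psi$ is a smooth family $\Psi[t]$ of tensor fields on $\mc{S}$. We fix a family $\gamma$ of metrics, with area forms $\epsilon$. The symbols $\nabla$, $\mc{K}$, $P_j$ refer on each leaf to $\gamma[t]$. We say that \ass{R0} holds if every $\gamma[t]$ satisfies \ass{r0} with the same constants. For $a,p \in [1,\infty]$, put
\[
\|\Psi\|_{B^{a,p,s}} = \big\| 2^{sj} \|P_j \Psi\|_{L^p_t L^2_x} \big\|_{\ell^a_j}.
\]
We will use the following consequence of Young's convolution inequality without further comment. If the $(j,l)$ dyadic block of an operator has norm $\lesssim 2^{-|j-l|}$, then the operator is bounded between the corresponding Besov spaces, for all $a$ and all $|s|<1$.

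\subsection{Leafwise Estimates}

\begin{theorem} \label{t.leaf}
Assume \ass{R0}, and let $a,p,p_1,p_2 \in [1,\infty]$, $p^{-1} = p_1^{-1} + p_2^{-1}$, and $|s|<1$. For any horizontal fields $\Phi,\Psi$,
\begin{align}
\label{e.mult} \|\Phi \otimes \Psi\|_{B^{a,p,s}} &\lesssim \big( \|\nabla \Phi\|_{L^\infty_t L^2_x} + \|\Phi\|_{L^\infty_{t,x}} \big) \|\Psi\|_{B^{a,p,s}}, \\
\label{e.prod} \|\Phi \otimes \Psi\|_{B^{1,p,s}} &\lesssim \|\Phi\|_{B^{2,p_1,(1+s)/2}} \|\Psi\|_{B^{2,p_2,(1+s)/2}}.
\end{align}
\end{theorem}

\begin{proof}
The first estimate follows from \eqref{e.int}. For the second, apply H\"older's inequality in $t$ to \eqref{e.tri}, multiply by $2^{sj}$, and sum in $j$. The resulting coefficient is bounded by a multiple of
\[
2^{\min(l,m) + s \max(l,m)} = 2^{(1+s)(l+m)/2} \, 2^{-(1-s)|l-m|/2}.
\]
The Cauchy--Schwarz inequality handles the sum in $l$ and $m$.
\end{proof}

\begin{theorem} \label{t.embed}
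Assume \ass{R0} and $\sup_t \|\mc{K}[t]\|_{H^{-1}} \leq B$. For $p \in [1,\infty]$,
\[
\|\Psi\|_{L^p_t L^\infty_x} \lesssim \|\nabla \Psi\|_{B^{1,p,0}} + \|\Psi\|_{L^p_t L^2_x}.
\]
\end{theorem}

\begin{proof}
On each leaf, apply \eqref{e.emb} to $|\Psi|^2$ and then use Lemma \ref{l.int}:
\[
\|\Psi\|_{L^\infty}^2 \lesssim \big( \|\Psi\|_{L^\infty} + \|\nabla \Psi\|_{L^2} \big) \|\nabla \Psi\|_{B^{1,0}} + \|\Psi\|_{L^2}^2.
\]
Thus $\|\Psi\|_{L^\infty} \lesssim \|\nabla \Psi\|_{B^{1,0}} + \|\Psi\|_{L^2}$. Now use Minkowski's inequality in $t$.
\end{proof}

\begin{remark}
The condition \ass{r1} of \cite{S} provides in each chart an orthonormal frame whose connection form $\omega_i$ is bounded in $L^4$. If $\eta_i$ is the partition of unity, then $|\int \mc{K} f| \leq \sum_i |\int d(\eta_i f) \wedge \omega_i| \lesssim \|f\|_{H^1}$. So \ass{r1} already implies our $H^{-1}$-bound.
\end{remark}

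\section{Covariant Evolution} \label{s.ev}

\subsection{The Evolutionary Conditions}

Let $\mf{L}_t$ be the ordinary $t$-derivative of a family of tensors, and let $k = \frac12 \mf{L}_t \gamma$. On $1$-forms, define
\[
\nabla_t \xi = \mf{L}_t \xi - k^\sharp \xi, \qquad (k^\sharp \xi)_a = \gamma^{bc} k_{ab} \xi_c.
\]
Extend $\nabla_t$ to all tensors as a derivation commuting with contractions, so that $\nabla_t \gamma = 0$ and $\nabla_t \epsilon = 0$. For a horizontal field $\Psi$, the covariant integral $\cint \Psi$ is the solution of $\nabla_t \cint \Psi = \Psi$ that vanishes at $t=0$.

Let $\mf{c}_a = \epsilon^{bc} \nabla_b k_{ac}$ be the curl of $k$. Let $J$ be the infinitesimal rotation $(J\xi)_a = -\epsilon_a{}^b \xi_b$, extended to tensors in the same way. It is skew-symmetric and parallel. The commutation formula \cite[Prop.~4.2]{S} reads
\begin{equation} \label{e.comm}
[\nabla_t, \nabla_a] \Psi = -k_a{}^b \nabla_b \Psi + \mf{c}_a J \Psi.
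\end{equation}

In the norms $L^q_x L^p_t$, the outer integral is taken with respect to $h = \gamma[0]$. We use two conditions, each of which includes \ass{r0} for $h$.
\begin{itemize}
\item \ass{G1}: There is a decomposition $\mf{c} = \mf{c}' + \nabla_t \Theta$ such that
\[
\|k\|_{L^\infty_x L^1_t} + \|\nabla \tr k\|_{L^2_x L^1_t} + \|\mf{c}'\|_{L^2_x L^1_t} + \|\Theta\|_{L^4_x L^\infty_t} \leq B.
\]
\item \ass{G2}: The bound \eqref{i.hyp} holds, and $\|\mc{K}[0]\|_{H^{-1}} \leq B$.
\end{itemize}
Up to a change of $B$, \eqref{i.hyp} implies the bound in \ass{G1}, with $\Theta = 0$. The term $\Theta$ is present only in order to include the condition \ass{F1} of \cite{S}, which requires $\mf{c}'=0$ as well as \ass{r1} for $h$. The condition \ass{F2} of \cite{S} implies \ass{G2}, by the preceding remark.

The fields will be measured by
\begin{align*}
\|\Psi\|_{\mc{M}} &= \|\nabla \Psi\|_{L^2_{t,x}} + \|\Psi\|_{L^\infty_x L^2_t}, \\
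\|\Psi\|_{N^1_*} &= \|\nabla_t \Psi\|_{L^2_{t,x}} + \|\nabla \Psi\|_{L^2_{t,x}} + \|\Psi\|_{L^2_{t,x}} + \|\Psi[0]\|_{H^{1/2}}.
\end{align*}

\subsection{Freezing the Connection}

Let $D$ and $Q_j$ denote the Levi-Civita connection and the Littlewood--Paley operators of $h$. The \emph{frozen representative} $\psi$ of $\Psi$ is obtained by transporting each $\Psi[t]$ back to $t=0$ with $\nabla_t$. This is a pointwise isometry that respects products and contractions. It turns $\nabla_t$ and $\cint$ into the ordinary derivative $\partial_t$ and the ordinary integral. For a family $\phi$ of tensors on $(\mc{S},h)$, put
\[
\|\phi\|_{M_p} = \|\phi\|_{L^\infty_x L^p_t} + \|D\phi\|_{L^2_x L^p_t}.
\]

\begin{proposition} \label{p.freeze}
Assume \ass{G1}. Then $\gamma[t] \simeq h$, so \ass{R0} holds. Moreover:
\begin{itemize}
\item For a fixed vector field $Z$ on $\mc{S}$, the frozen representative of $\nabla_Z \Psi$ is $D_Z \psi + \alpha(Z) J \psi$. Here $\alpha = \alpha_1 + \alpha_2$, with $\alpha_1[0]=0$ and
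\begin{equation} \label{e.alpha}
\|\partial_t \alpha_1\|_{L^2_x L^1_t} + \|\alpha_2\|_{L^4_x L^\infty_t} \lesssim 1.
\end{equation}
\item We have $\|\psi\|_{M_2} \lesssim \|\Psi\|_{\mc{M}}$. For $|s|<1$, we also have
\begin{equation} \label{e.equiv}
\|\Psi\|_{B^{a,p,s}} \simeq \big\| 2^{sj} \|Q_j \psi\|_{L^p_t L^2_x} \big\|_{\ell^a_j}.
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
Gr\"onwall's inequality gives $\gamma[t] \simeq h$. Since $\nabla_t Z^b = k_a{}^b Z^a$, \eqref{e.comm} gives
\[
\nabla_t (\nabla_Z \Psi) = \nabla_Z \nabla_t \Psi + \mf{c}(Z) J \Psi.
\]
Hence the transported connection is $D + \alpha J$, where $\mf{L}_t \alpha = \mf{c}$ and $\alpha[0]=0$. Set $\alpha_2[t] = \Theta[t] - \Theta[0]$. The remainder $\alpha_1$ has $t$-derivative $\mf{c}' - k^\sharp \Theta$, which proves \eqref{e.alpha}. In particular, $\|\alpha\|_{L^2_x L^\infty_t} \lesssim 1$, and H\"older's inequality bounds $\|\psi\|_{M_2}$.

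The ratio of area forms is $\mc{J} = \exp \cint \tr k$, so $\|d\mc{J}[t]\|_{L^2} \lesssim 1$. On each leaf, the transport map and its inverse are bounded, with covariant derivatives of size $\lesssim |\alpha|$. Lemma \ref{l.int} applied to these maps gives \eqref{e.equiv}.
\end{proof}

\subsection{The Mixed Derivative Estimate}

The norm $\|\Psi\|_{N^1_*}$ does not control $\alpha J \psi$ in $L^2_{t,x}$, and so gives no such bound for $D\psi$. The next proposition is our substitute. For $f \in H^1(\R; L^2_x)$, write
\[
[f] = \|f\|_{L^2_{t,x}}^{1/2} \|\partial_t f\|_{L^2_{t,x}}^{1/2}.
\]
The fundamental theorem of calculus gives
\begin{equation} \label{e.ftc}
\|f\|_{L^\infty_t L^2_x} \leq \|f\|_{L^2_x L^\infty_t} \leq [f].
\end{equation}

\begin{proposition} \label{p.mixed}
Assume \ass{G1}. For each $\Psi$, there are $\psi_{j,n} \in H^1(\R; L^2_x)$ such that $Q_{\sim j} \psi_{j,n} = \psi_{j,n}$, $Q_j \psi = \sum_n \psi_{j,n}$ in $H^1([0,\delta]; L^2_x)$, and
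\begin{equation} \label{e.mixed}
\sum_j 2^j \Big( \sum_n [\psi_{j,n}] \Big)^2 \lesssim \|\Psi\|_{N^1_*}^2.
\end{equation}
\end{proposition}

The proof, which uses only the results above, is in Appendix \ref{s.app}.

\section{Product and Trace Estimates} \label{s.main}

\subsection{Two Lemmas on the Initial Surface}

For a family $f$ of tensors on $(\mc{S},h)$ and $q \in \{2,\infty\}$, define
\[
|f|_q = \sup_L \|Lf\|_{L^2_x L^q_t},
\]
where $L$ ranges over the $t$-independent linear maps of norm at most $1$ between $L^2$-spaces of tensors. Note that $|f|_2 = \|f\|_{L^2_{t,x}}$ and $\|f\|_{L^\infty_t L^2_x} \leq |f|_\infty$.

\begin{lemma} \label{l.time}
Let $(p,q)$ be $(2,2)$ or $(1,\infty)$, and let $\phi$ be a family of maps between tensor bundles, piecewise smooth in $t$. Then
\[
\Big\| Q_j \int_0^\delta \phi \, Q_l f \, dt \Big\|_{L^2} \lesssim 2^{-|j-l|} \|\phi\|_{M_p} |Q_l f|_q.
\]
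\end{lemma}

\begin{proof}
Let $g = Q_l f$. Lemma \ref{l.bern} and the definition of $|\cdot|_q$ give
\[
\|g\|_{L^\infty_x L^q_t} \leq \|g\|_{L^q_t L^\infty_x} \lesssim 2^l |g|_q, \qquad \|Dg\|_{L^2_x L^q_t} = \|D Q_{\sim l} g\|_{L^2_x L^q_t} \lesssim 2^l |g|_q.
\]
Thus $\|\int \phi g \, dt\|_{H^1} \lesssim 2^l \|\phi\|_{M_p} |g|_q$, which suffices when $j \geq l$.

If $j<l$, write $g = D^* v$ with $v = D (D^* D)^{-1} g$, so that $\|v\|_{L^2_x L^q_t} \lesssim 2^{-l} |g|_q$. For $G$ of unit $L^2$-norm,
\[
\Big| \iint \langle \phi g, Q_j G \rangle \Big| \leq \|v\|_{L^2_x L^q_t} \|D(\phi^* Q_j G)\|_{L^2_x L^p_t} \lesssim 2^{j-l} \|\phi\|_{M_p} |g|_q. \qedhere
\]
\end{proof}

The second lemma is an endpoint form of Young's integral \cite{Y}. The selective integration by parts is the one used in \cite{KRt}, here governed by the frequencies in time.

\begin{lemma} \label{l.young}
Let $\mc{B}: L^2 \times L^2 \to L^2$ be a bilinear map of norm at most $1$ between spaces of tensors. For $f,g \in H^1(\R; L^2_x)$,
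\[
\big| \cint \mc{B}(\partial_t f, g) \big|_\infty \lesssim [f] \, [g].
\]
\end{lemma}

\begin{proof}
We may absorb $L$ into $\mc{B}$, so it suffices to bound the $L^2_x L^\infty_t$-norm. In this proof, unmarked norms are in $L^2_{t,x}$. The numbers $\|\partial_t f\| \|g\|$ and $\|f\| \|\partial_t g\|$ have product $[f]^2 [g]^2$, so one of them is at most $[f][g]$. If the first is, we conclude by Minkowski's inequality, since $\|\mc{B}(\partial_t f, g)\|_{L^1_t L^2_x} \leq \|\partial_t f\| \|g\|$.

Otherwise, integrate by parts. The new integral is bounded in the same way. For the boundary terms, use \eqref{e.ftc} and
\[
[\mc{B}(f,g)]^2 \leq \|f\| [g] \big( \|\partial_t f\| [g] + [f] \|\partial_t g\| \big) \leq 2 [f]^2 [g]^2. \qedhere
\]
\end{proof}

\subsection{The Bilinear Estimates}

\begin{theorem} \label{t.main}
Assume \ass{G1}; in particular, it suffices that $\gamma[0]$ satisfy \ass{r0} and that \eqref{i.hyp} hold. Let $\Phi,\Psi$ be horizontal fields.
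\begin{itemize}
\item If $a \in [1,\infty]$ and $|s|<1$, then
\begin{align}
\label{e.m1} \|\cint (\Phi \otimes \Psi)\|_{B^{a,\infty,s}} &\lesssim \|\Phi\|_{\mc{M}} \|\Psi\|_{B^{a,2,s}}, \\
\label{e.m2} \|\Phi \otimes \cint \Psi\|_{B^{a,2,s}} &\lesssim \|\Phi\|_{\mc{M}} \|\Psi\|_{B^{a,1,s}}, \\
\label{e.m3} \|\Phi \otimes \Psi\|_{B^{a,2,s}} &\lesssim \|\Phi\|_{\mc{M}} \|\Psi[0]\|_{B^{a,s}} \quad \text{if } \nabla_t \Psi = 0.
\end{align}
\item We have $\|\Psi\|_{B^{2,\infty,1/2}} \lesssim \|\Psi\|_{N^1_*}$, and
\begin{align}
\label{e.m4} \|\Phi \otimes \Psi\|_{B^{1,\infty,0}} &\lesssim \|\Phi\|_{N^1_*} \|\Psi\|_{N^1_*}, \\
\label{e.m5} \|\cint (\nabla_t \Phi \otimes \Psi)\|_{B^{1,\infty,0}} &\lesssim \|\Phi\|_{N^1_*} \|\Psi\|_{N^1_*}.
\end{align}
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition \ref{p.freeze}, we may work with the frozen representatives $\phi,\psi$ and the operators $Q_j$. Lemma \ref{l.time}, applied with $p=2$ to the multipliers $1_{t \leq \tau} \phi$, uniformly in $\tau$, gives \eqref{e.m1}. The adjoint of that lemma is
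\[
\|Q_j (\phi \otimes Q_l G)\|_{L^2_{t,x}} \lesssim 2^{-|j-l|} \|\phi\|_{M_2} \|Q_{\sim l} G\|_{L^2}
\]
for $t$-independent $G$. This gives \eqref{e.m3}. It also gives \eqref{e.m2}, by Minkowski's inequality and the identity
\[
\phi \otimes \cint Q_l \psi = \int_0^\delta (1_{t \geq \tau} \phi) \otimes Q_l \psi[\tau] \, d\tau.
\]

The bound for $\|\Psi\|_{B^{2,\infty,1/2}}$ follows from \eqref{e.ftc} and \eqref{e.mixed}. With \eqref{e.prod}, it implies \eqref{e.m4}.

For \eqref{e.m5}, decompose both fields by Proposition \ref{p.mixed}, and set
\[
x_l = 2^{l/2} \sum_n [\phi_{l,n}], \qquad y_m = 2^{m/2} \sum_n [\psi_{m,n}].
\]
Apply Lemma \ref{l.young} to each pair $(\phi_{l,n}, \psi_{m,n'})$ and to the map $Q_j (Q_{\sim l} \, \cdot \otimes Q_{\sim m} \, \cdot)$, whose norm is bounded by \eqref{e.tri}. Summing in $n$ and $n'$,
\[
\big| Q_j \cint (\partial_t Q_l \phi \otimes Q_m \psi) \big|_\infty \lesssim 2^{-|j - \max(l,m)|} 2^{-|l-m|/2} x_l y_m.
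\]
We now sum in $j,l,m$ and use \eqref{e.mixed}. The result is
\begin{equation} \label{e.strong}
\sum_j \big| Q_j \cint (\partial_t \phi \otimes \psi) \big|_\infty \lesssim \|\Phi\|_{N^1_*} \|\Psi\|_{N^1_*},
\end{equation}
which implies \eqref{e.m5}.
\end{proof}

\subsection{The Sharp Trace Estimate}

In \eqref{e.strong}, the supremum in $t$ is inside the spatial norm. This is what lets us dispense with a bound on $\|k\|_{L^2_x L^\infty_t}$.

\begin{theorem} \label{t.trace}
Assume \ass{G2}. If $\nabla \Psi = \nabla_t \Psi_1 + \Psi_2$, then
\begin{equation} \label{e.trace}
\|\Psi\|_{L^\infty_x L^2_t} \lesssim \|\Psi\|_{N^1_*} + \|\Psi\|_{N^1_*}^{1/2} \|\Psi_1\|_{N^1_*}^{1/2} + \|\Psi_2\|_{B^{1,2,0}}.
\end{equation}
\end{theorem}

\begin{proof}
Let $\Pi[t]$ be the endomorphism of $T^* \mc{S}$ given by parallel transport from time $0$ to time $t$. Thus $\partial_t \Pi = k^\sharp \Pi$, and $\Pi[0]$ is the identity. We claim that
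\begin{equation} \label{e.pi}
\|\Pi\|_{M_\infty} + \|\partial_t \Pi\|_{M_1} \lesssim 1.
\end{equation}
The difference $\Gamma$ of the Christoffel symbols of $\gamma[t]$ and $h$ satisfies $|\partial_t \Gamma| \lesssim |\nabla k|$, so it is bounded in $L^2_x L^\infty_t$. Hence $|Dk^\sharp| \lesssim |\nabla k| + |\Gamma| |k|$ is bounded in $L^2_x L^1_t$. Gr\"onwall's inequality, applied to $\Pi$ and then to $\partial_t D\Pi = (Dk^\sharp) \Pi + k^\sharp D\Pi$, proves \eqref{e.pi}.

Let $w = \int_0^\delta |\Psi|^2 dt$, a function on $(\mc{S},h)$. Let $\psi,\psi_1,\psi_2$ be the frozen representatives, and define the family of $1$-forms $I = \cint \langle \partial_t \psi_1, \psi \rangle$. The frozen representative of $\frac12 d|\Psi|^2$ is $\partial_t I + \langle \psi_2, \psi \rangle$. Applying $\Pi$ and integrating by parts in $t$,
\[
\tfrac12 dw = \Pi[\delta] I[\delta] - \int_0^\delta (\partial_t \Pi) I \, dt + \int_0^\delta \Pi \langle \psi_2, \psi \rangle \, dt.
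\]
By \eqref{e.strong}, $\sum_j |Q_j I|_\infty \lesssim \|\Psi_1\|_{N^1_*} \|\Psi\|_{N^1_*}$. We estimate the first term by Lemma \ref{l.int}, and the second by Lemma \ref{l.time} with $p=1$. In the third, the multiplier $\Pi \langle \cdot, \psi \rangle$ has $M_2$-norm $\lesssim \|\Psi\|_{\mc{M}}$, so Lemma \ref{l.time} applies with $p=2$. Altogether,
\[
\|dw\|_{B^{1,0}} \lesssim \|\Psi_1\|_{N^1_*} \|\Psi\|_{N^1_*} + \big( \|\Psi\|_{N^1_*} + \|w\|_{L^\infty}^{1/2} \big) \|\Psi_2\|_{B^{1,2,0}}.
\]
Insert this and $\|w\|_{L^1} \lesssim \|\Psi\|_{N^1_*}^2$ into \eqref{e.emb}, and absorb $\|w\|_{L^\infty}^{1/2}$.
\end{proof}

\section{Foliations by Spheres} \label{s.sph}

In this section, $\mc{S}$ is diffeomorphic to the sphere and \ass{R0} holds. Nothing is assumed about $k$.

\subsection{Hodge Operators and the Curvature Potential}

The operator $\mc{D}_1 = \dv - i \curl$ acts on $1$-forms, and $\mc{D}_2 = \dv$ acts on symmetric traceless $2$-tensors. We regard complex functions as sections of a real rank-two bundle. Let $\mc{D}$ be one of $\mc{D}_1, \mc{D}_2$ or their adjoints $\mc{D}_1^*, \mc{D}_2^*$. Then (see \cite{CK} or \cite[Sect.~2.1]{S})
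\begin{equation} \label{e.weitz}
\mc{D}^* \mc{D} = -c \Delta + c' \mc{K},
\end{equation}
for constants $c>0$ and $c'$, with $c'=1$ for $\mc{D}_1$ and $\mc{D}_2$. As in \cite{S}, $\mc{D}^{-1} \xi$ is the solution $X \perp \ker \mc{D}$ of $\mc{D} X = \xi - \mc{Z} \xi$, where $\mc{Z}$ is the orthogonal projection onto $\ker \mc{D}^*$. Note that $(\mc{D}^{-1})^* = (\mc{D}^*)^{-1}$.

On each leaf, let $\mc{K}_0 = 4\pi / \operatorname{area}(\gamma[t])$. By the Gauss--Bonnet theorem, there is a unique $u$ of mean zero with
\[
\Delta u = \mc{K} - \mc{K}_0.
\]
We say that \ass{U} holds if $\sup_t \|u[t]\|_M \leq B$. By the spectral theorem, and the Poincar\'e inequality when $j=0$, we have $\|P_j u\|_{L^2} \lesssim 4^{-j} \|P_j (\mc{K} - \mc{K}_0)\|_{L^2}$. Lemma \ref{l.bern} then gives
\begin{equation} \label{e.u}
\|u\|_M \lesssim 1 + \|\mc{K}\|_{B^{1,-1}}.
\end{equation}

\subsection{The Conformal Metric}

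Assume \ass{U}, and mark with a bar the objects associated with $\bar\gamma = e^{2u} \gamma$. Then $\bar\gamma \simeq \gamma$, and
\[
\bar{\mc{K}} = e^{-2u} (\mc{K} - \Delta u) = e^{-2u} \mc{K}_0 \simeq 1.
\]
The connections of $\gamma$ and $\bar\gamma$ differ by a term of size $|du|$. So Lemma \ref{l.int}, applied to $e^{\beta u}$ times the identity, shows that for each fixed $\beta$ and $|s|<1$,
\begin{equation} \label{e.conf}
\|e^{\beta u} \Psi\|_{\bar B^{a,p,s}} \simeq \|\Psi\|_{B^{a,p,s}}.
\end{equation}
All four Hodge operators are conformally covariant:
\begin{equation} \label{e.cov}
\mc{D}_1 = e^{2u} \bar{\mc{D}}_1, \quad \mc{D}_2 = e^{2u} \bar{\mc{D}}_2, \quad \mc{D}_1^* = \bar{\mc{D}}_1^*, \quad \mc{D}_2^* = e^{-2u} \bar{\mc{D}}_2^* e^{2u}.
\end{equation}
The first three identities are in \cite[Sect.~2.6]{S}. The fourth is the adjoint of the second.

Since $\bar{\mc{K}}$ is bounded, the Bochner identity gives $\|\bar\nabla^2 F\|_{L^2} \lesssim \|\bar\Delta F\|_{L^2} + \|F\|_{L^2}$ for tensors of any rank. Hence
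\[
\|\bar P_m \bar\nabla \bar P_j\| \lesssim 2^{\min(m,j) - |m-j|},
\]
directly for $m \geq j$ and by duality for $m<j$. Summing,
\begin{equation} \label{e.nab}
\|\bar\nabla \Psi\|_{\bar B^{a,p,s}} \lesssim \|\Psi\|_{\bar B^{a,p,s+1}}, \qquad -2<s<1.
\end{equation}
On scalars, we also have the mixed bound
\begin{equation} \label{e.mix}
\|\bar P_m \, d \, P_j\| \lesssim 2^{j - |m-j|}.
\end{equation}
For $m \geq j$, this follows from the Bochner estimate and $\bar\Delta = e^{-2u} \Delta$. For $m<j$, it follows from $\|\bar P_m d\| \lesssim 2^m$.

\subsection{The Besov--Hodge Estimates}

Define
\[
\kappa_{a,s} = \begin{cases}
0, & -1<s<0, \\
\big\| (1+j)^{1-1/a} 2^{-j} \|P_j \mc{K}\|_{L^\infty_t L^2_x} \big\|_{\ell^a_j}, & s=0, \\
\|\mc{K}\|_{B^{a,\infty,s-1}}, & 0<s<1.
\end{cases}
\]
In particular, $\kappa_{1,0} = \|\mc{K}\|_{B^{1,\infty,-1}}$, and a bound for this quantity implies \ass{U} by \eqref{e.u}.

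\begin{theorem} \label{t.hodge}
Assume \ass{R0} and \ass{U}. Let $\mc{D}$ be any of $\mc{D}_1, \mc{D}_2, \mc{D}_1^*, \mc{D}_2^*$, and let $a,p \in [1,\infty]$ and $|s|<1$. Then
\[
\|\nabla \mc{D}^{-1} \xi\|_{B^{a,p,s}} \lesssim (1 + \kappa_{a,s}) \|\xi\|_{B^{a,p,s}}.
\]
For $\mc{D} = \mc{D}_1^*$, the term $\kappa_{a,s}$ can be omitted.
\end{theorem}

\begin{proof}
For a section $X$, put $\bar X = e^{2u} X$ if $\mc{D} = \mc{D}_2^*$, and $\bar X = X$ otherwise.

We begin with the low-order terms. On each leaf, \eqref{e.weitz} for $\bar\gamma$ and \eqref{e.cov} give
\[
\|\bar X\|_{\bar H^1} \lesssim \|\mc{D} X\|_{L^2} + \|X\|_{L^2}.
\]
For $\mc{D}_1$ and $\mc{D}_2$, the last term can be dropped, because $\bar{\mc{K}} \gtrsim 1$. Taking adjoints, we get $\|\mc{D}^{-1}\| \lesssim 1$ in all four cases. Lemma \ref{l.int} now yields
\[
\|P_j X\|_{L^2} \lesssim \sum_l 2^{-|j-l|} 2^{-l} \|\bar X\|_{\bar H^1} \lesssim (1+j) 2^{-j} \big( \|\mc{D} X\|_{L^2} + \|X\|_{L^2} \big).
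\]
Apply this with $\mc{D}^*$ in place of $\mc{D}$, and take adjoints, to obtain
\[
\|\mc{D}^{-1} P_j\| + \|\mc{Z} P_j\| + \|P_j \mc{Z}\| \lesssim (1+j) 2^{-j}.
\]
From now on, let $X = \mc{D}^{-1} \xi$. Since $|s|<1$ and $\mc{Z}^2 = \mc{Z}$, these bounds imply
\[
\|X\|_{L^p_t L^2_x} + \|\mc{D} X\|_{B^{a,p,s}} \lesssim \|\xi\|_{B^{a,p,s}}.
\]
Using \eqref{e.weitz}, then \eqref{e.nab} at order $s-1$, and finally \eqref{e.conf} and \eqref{e.cov},
\begin{align} \label{e.X}
\|\bar X\|_{\bar B^{a,p,s+1}} &\lesssim \|\bar\Delta \bar X\|_{\bar B^{a,p,s-1}} + \|X\|_{L^p_t L^2_x} \\
\notag &\lesssim \|\bar{\mc{D}} \bar X\|_{\bar B^{a,p,s}} + \|X\|_{L^p_t L^2_x} \lesssim \|\xi\|_{B^{a,p,s}}.
\end{align}

Up to a power of $e^u$, $\nabla X$ is the sum of $\bar\nabla \bar X$ and a $\bar\gamma$-parallel linear image of $du \otimes \bar X$. The second term is absent for $\mc{D}_1^*$, and the first is controlled by \eqref{e.nab} and \eqref{e.X}. It remains to bound $du \otimes \bar X$.

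Normalize $\|\bar X\|_{\bar B^{a,p,s+1}} = 1$, and set $x_m = \|\bar P_{\sim m} \bar X\|_{L^p_t L^2_x}$ and $U_m = \|\bar P_{\sim m} du\|_{L^\infty_t L^2_x}$. By \eqref{e.tri},
\[
\|du \otimes \bar X\|_{\bar B^{a,p,s}} \lesssim \Big\| 2^{sm} x_m \sum_{l \leq m} 2^l U_l \Big\|_{\ell^a_m} + \Big\| 2^{sm} U_m \sum_{l \leq m} 2^l x_l \Big\|_{\ell^a_m}.
\]
Since $U_m \lesssim 1$, the first term is $\lesssim 1$. If $s<0$, so is the second, by Young's convolution inequality. In the remaining cases, $\sum_{l \leq m} 2^l x_l$ is $\lesssim 1$ for $s>0$, and $\lesssim (1+m)^{1-1/a}$ for $s=0$. Moreover, \eqref{e.mix} gives
\[
U_m \lesssim 2^{-m} + \sum_{j \geq 1} 2^{-|m-j|} 2^{-j} \|P_j \mc{K}\|_{L^\infty_t L^2_x}.
\]
So the second term is $\lesssim 1 + \kappa_{a,s}$.
\end{proof}

\begin{remark}
The condition \ass{K} of \cite{S} has $\mc{K} = f + W + \dv V$, with $f+W$ bounded in $L^\infty_t L^2_x$ and $V$ bounded in $B^{2,\infty,1/2}$. Since $\|P_j \dv P_m\| \lesssim 2^{\min(j,m)}$, this bounds $\mc{K}$ in $B^{2,\infty,-1/2}$. Thus \ass{U} holds, and $\kappa_{a,s}$ is controlled for every $a$ and every $s<1/2$, whether or not $V$ and $W$ are small.
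\end{remark}

Conversely, the Hodge estimate controls the curvature.

\begin{theorem} \label{t.nec}
Let $\gamma$ be a single metric on the sphere satisfying \ass{r0} and \ass{U}. If $0<s<1$ and $a \in [1,\infty]$, or if $(a,s) = (1,0)$, then
\[
1 + \|\nabla \mc{D}_1^{-1}\|_{B^{a,s} \to B^{a,s}} \simeq 1 + \|\mc{K}\|_{B^{a,s-1}}.
\]
\end{theorem}

\begin{proof}
One inequality is Theorem \ref{t.hodge}. For the other, let $A$ denote the operator norm. Since $\bar{\mc{K}} \simeq 1$, Klingenberg's theorem \cite{K} bounds the injectivity radius of $\bar\gamma$ below by $\pi (\max \bar{\mc{K}})^{-1/2}$. We can therefore cover $\mc{S}$ by boundedly many geodesic discs $O_i$ of a small fixed radius, with cutoffs $\eta_i$ such that $\sum \eta_i^2 = 1$ and $|\bar\nabla \eta_i| + |\bar\nabla^2 \eta_i| \lesssim 1$.

Choose $|\rho_i| \lesssim 1$ vanishing on $O_i$, with $\bar\gamma$-integral $4\pi$, and solve $\bar\Delta v_i = \bar{\mc{K}} - \rho_i$. Then $\|dv_i\|_{\bar H^1} \lesssim 1$. On $O_i$, the form $*dv_i$ is a primitive of the curvature form, up to sign. Hence some $\bar\gamma$-orthonormal coframe $(\theta^1_i, \theta^2_i)$ on $O_i$ has connection form $\pm {*dv_i}$. The $1$-forms $X_i = \eta_i \theta^1_i$ satisfy
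\[
\|X_i\|_{\bar H^2} \lesssim 1, \qquad \sum_i |X_i|_{\bar\gamma}^2 = 1.
\]
By \eqref{e.conf} and \eqref{e.cov}, $\|\mc{D}_1 X_i\|_{B^{a,s}} \lesssim 1$. As $\mc{D}_1$ is injective, $\|\nabla X_i\|_{B^{a,s}} \lesssim A$.

For any $1$-form $X$,
\[
\nabla X = \bar\nabla X + du \otimes X + X \otimes du - \langle du, X \rangle_{\bar\gamma} \, \bar\gamma.
\]
Contract the second slot with $X$, take $X = X_i$, and sum. This gives $du = \sum_i \langle \nabla X_i, X_i \rangle_{\bar\gamma}$, so $\|du\|_{\bar B^{a,s}} \lesssim A$ by Lemma \ref{l.int}.

Finally, $\|P_0 \mc{K}\|_{L^2} \lesssim 1$, and $P_j \mc{K} = -P_j d^* du$ for $j \geq 1$. The $L^2$-product of $1$-forms is conformally invariant, so the adjoint of \eqref{e.mix} yields
\[
2^{-j} \|P_j \mc{K}\|_{L^2} \lesssim \sum_m 2^{-|m-j|} \|\bar P_{\sim m} du\|_{L^2}, \qquad j \geq 1.
\]
Hence $\|\mc{K}\|_{B^{a,s-1}} \lesssim 1 + A$.
\end{proof}

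\section{Optimality of the Exponents} \label{s.ex}

\begin{theorem} \label{t.sharp}
Let $\mc{S} = \R^2 / (2\pi \mathbb{Z})^2$. There are two sequences of foliations, satisfying \ass{R0} uniformly, with the following properties.
\begin{itemize}
\item In the first, $\gamma[0]$ is flat, $\tr k = 0$, and $\|k\|_{L^\infty_x L^1_t} + \|\nabla k\|_{L^q_x L^1_t} \to 0$ for every $q<2$. The best constant in \eqref{e.m5} tends to infinity.
\item In the second, $k=0$, and $\|\mc{K}\|_{H^{-1-\varepsilon}} \to 0$ for every $\varepsilon>0$. The best constant in \eqref{e.trace} tends to infinity.
\end{itemize}
\end{theorem}

\begin{proof}
Consider the metrics $h_w = w^{-1} dx^2 + w \, dy^2$, with $\frac12 \leq w \leq 2$, and the coframe $\theta^1 = w^{-1/2} dx$, $\theta^2 = w^{1/2} dy$. Suppose first that
\begin{equation} \label{e.w}
w = 1 + (m/n) \sin nx, \qquad n \in \mathbb{N}, \quad 1 \leq m \leq n/2.
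\end{equation}
We claim that every $1$-form satisfies
\begin{equation} \label{e.gap}
m \|X\|_{L^2} \lesssim \|\nabla X\|_{L^2}.
\end{equation}
The connection form is $\pm \frac{m}{2} \cos(nx) \, dy$. So, in terms of $z = X_1 + iX_2$,
\[
|\nabla X|^2 \simeq |\partial_x z|^2 + |(\partial_y \pm \tfrac{im}{2} \cos nx) z|^2.
\]
Expand in Fourier modes $e^{i\zeta y}$. For each $\zeta$, we have $|\zeta \pm \frac{m}{2} \cos nx| \geq m/4$ on a third of every period in $x$. The Poincar\'e inequality on each period, together with $m \leq n$, gives \eqref{e.gap}.

\emph{The first sequence.} For a large integer $R$, put $r = 2^{-R}$, $n = R^2/r$, and $\delta = 2r$. Let $\eta$ be a bump function at scale $r$, equal to $1$ on the disc $O_{2r}$ about the origin and supported in $O_{3r}$. Let $e(t)$ be smooth and nondecreasing, with $e=0$ on $[0,r]$ and $e(2r) = 1/R$. Take $\gamma[t] = h_w$, with $w = 1 + e(t) \eta \sin nx$. Then $k$ is diagonal and traceless, so $\nabla_t \theta^1 = 0$. Also,
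\[
\|k\|_{L^\infty_x L^1_t} \lesssim R^{-1}, \qquad \|\nabla k\|_{L^q_x L^1_t} \lesssim R \, r^{2/q - 1}.
\]

Fix a nonzero $b \in C_c^\infty(0,1)$, and let $\chi$ be a bump function at scale $r$ supported in $O_r$. Set $\Phi = b(t/r) \chi$ and $\Psi = b'(t/r) \chi \, dx$. These are supported where the metric is flat and static, so $\|\Phi\|_{N^1_*} \|\Psi\|_{N^1_*} \lesssim r$. For $t \geq r$,
\[
I := \cint (\nabla_t \Phi \otimes \Psi) = \|b'\|_{L^2}^2 \, \chi^2 \theta^1, \qquad \|I[t]\|_{L^2} \simeq r.
\]
The quantity $m = n e(t)$ takes every value in $[1/r, R/r]$. At such a time, $\|I\|_{H^1} \lesssim mr$. On $O_{2r}$ the metric has the form \eqref{e.w}, so \eqref{e.gap}, applied after a cutoff, gives
\[
m \|X\|_{L^2(O_r)} \lesssim \|\nabla X\|_{L^2} + r^{-1} \|X\|_{L^2}
\]
for every $X$. By duality and Lemma \ref{l.bern},
\[
\Big\| \sum_{l \leq j} P_l I \Big\|_{L^2} \lesssim \frac{2^j + r^{-1}}{m} \, r, \qquad \Big\| \sum_{l \geq j} P_l I \Big\|_{L^2} \lesssim \frac{m}{2^j} \, r.
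\]
When $mr$ exceeds a large absolute constant, it follows that $\|P_j I[t]\|_{L^2} \gtrsim r$ for some $j = \log_2 m + O(1)$. As $t$ varies, this occurs for $\gtrsim \log R$ distinct values of $j$. Thus $\|I\|_{B^{1,\infty,0}} \gtrsim r \log R$.

\emph{The second sequence.} Take $\delta = 1$ and the static metric \eqref{e.w}, with $m = \log n$. Then $\mc{K} = -\frac12 w'' = -\frac12 \Delta \log w$. For $0<\varepsilon \leq 1$, interpolation gives
\[
\|\mc{K}\|_{H^{-1-\varepsilon}} \lesssim \|\log w\|_{H^{1-\varepsilon}} \lesssim m n^{-\varepsilon} \to 0.
\]
Let $f = \sum |\zeta|^{-2} e^{i \zeta \cdot (x,y)}$, summed over $\zeta \in \mathbb{Z}^2$ with $0<|\zeta| \leq m$. The Christoffel symbols are $O(m)$, so
\[
f(0) \simeq \log m, \qquad \|f\|_{H^1} \simeq (\log m)^{1/2}, \qquad \|df\|_{H^1} \lesssim m (\log m)^{1/2}.
\]
By \eqref{e.gap}, $P_j$ vanishes on $1$-forms unless $2^j \gtrsim m$. Therefore $\|df\|_{B^{1,0}} \lesssim (\log m)^{1/2}$. With $\Psi = f$, $\Psi_1 = 0$, and $\Psi_2 = df$, the ratio of the left side of \eqref{e.trace} to the right side is $\gtrsim (\log m)^{1/2}$.
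\end{proof}

\appendix

\section{Proof of the Mixed Derivative Estimate} \label{s.app}

We prove Proposition \ref{p.mixed}. Normalize $\|\Psi\|_{N^1_*} = 1$. In this appendix, unmarked norms of fields are in $L^2(\R \times \mc{S})$, with respect to $dt^2 + h$.

\subsection{Extension and Time Frequencies}

Let $D' = D + \alpha_1 J$, which is a metric connection at each time. By \eqref{e.alpha} and by \eqref{e.sob} applied to $|\Psi|$, the term $\alpha_2 J \psi$ is bounded in $L^2(\mc{N})$. Hence so is $D' \psi$.

Reflect $\psi$ and $\alpha_1$ evenly across $t=\delta$. Outside $[0,2\delta]$, set $\alpha_1 = 0$ and
\[
\psi[t] = \exp \big( -\operatorname{dist}(t,[0,2\delta]) \sqrt{1 + D^* D} \big) \psi[0].
\]
Both extensions are continuous in $t$. By the spectral theorem, on $\R \times \mc{S}$,
\begin{equation} \label{a.basic}
\|\psi\| + \|\partial_t \psi\| + \|D' \psi\| + \|\partial_t \alpha_1\|_{L^2_x L^1_t} + \|\alpha_1\|_{L^\infty_t L^2_x} \lesssim 1.
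\end{equation}

Fix an even $\vartheta \in C_c^\infty(-1,1)$ of integral $1$, and let $\vartheta_n(t) = 2^n \vartheta(2^n t)$. Let $T_0$ be convolution in $t$ with $\vartheta_0$, and let $T_n$ be convolution with $\vartheta_n - \vartheta_{n-1}$ for $n \geq 1$. We take
\[
\psi_{j,n} = Q_j T_n \psi.
\]
Only \eqref{e.mixed} needs proof.

Let $S_n$ stand for either of the families $T_n$ and $2^{-n} \partial_t T_n$. Its kernel $s_n$ is supported in $|t| \leq 2^{1-n}$ and is $O(2^n)$. For $n \geq 1$, its Fourier transform is $O(\min(|2^{-n} \tau|^2, |2^{-n} \tau|^{-2}))$. By Plancherel's theorem, the numbers
\[
c_n = 2^n \|S_n \psi\| + \|S_n D' \psi\|
\]
satisfy $\|c\|_{\ell^2} \lesssim 1$. We will show that for every integer $d \geq 0$,
\begin{equation} \label{a.goal}
\big\| 2^n \|Q_{n+d} S_n \psi\| \big\|_{\ell^2_n} \lesssim (1+d) 2^{-2d/3}.
\end{equation}
What matters is that $2/3 > 1/2$.

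\subsection{The Maximal Function}

Truncation along the level sets of a maximal function is a familiar device in other settings; compare \cite{AF}. Here we use
\[
\mu(t,x) = \sup_{n \geq 0} 2^n \int_{|t'| \leq 2^{1-n}} |\psi(t-t',x)| \, dt'.
\]
Since $D'$ is a metric connection, $|D|\psi|| \leq |D' \psi|$. The gradient of a maximum of finitely many functions is bounded almost everywhere by the maximum of their gradients. So, as in \cite{Ki}, the Hardy--Littlewood theorem in $t$ and a weak limit give
\[
\|\mu\| + \|\partial_t \mu\| + \|D\mu\| \lesssim 1.
\]

Define
\[
a_j = 2^j \|Q_j \mu\| + \|\partial_t Q_j \mu\|, \qquad b_m = \sum_j 2^{-|j-m|/4} a_j.
\]
Then $\|b\|_{\ell^2} \lesssim 1$ and $b_{m+1} \geq 2^{-1/4} b_m > 0$. By Lemma \ref{l.bern} and \eqref{e.ftc}, $\|Q_j \mu\|_{L^\infty_{t,x}} \lesssim 2^{j/2} a_j$. We can therefore choose $c_* \simeq 1$ such that the levels $\lambda_m = c_* 2^{m/2} b_m$ satisfy
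\[
\Big| \sum_{j \leq m} Q_j \mu \Big| \leq \frac{\lambda_m}{2}.
\]
Where $\mu \geq \lambda_m$, we then have $\mu \leq 2 |\sum_{j>m} Q_j \mu|$. Consequently,
\begin{equation} \label{a.tail}
\|1_{\mu \geq \lambda_m} \mu\| \lesssim 2^{-m} b_m.
\end{equation}
Since $\lambda_{m+1} \geq 2^{1/4} \lambda_m$, the sets $\{\lambda_m \leq \mu \leq 2\lambda_m\}$ have bounded overlap. Hence
\[
e_m = \|1_{\lambda_m \leq \mu \leq 2\lambda_m} D\mu\|
\]
satisfies $\|e\|_{\ell^2} \lesssim 1$.

\subsection{The Truncation}

Let $g = S_n \psi$, so that $|g| \lesssim \mu$. We have
\[
(D' g - S_n D' \psi)[t] = \int s_n(t-t') \big( \alpha_1[t] - \alpha_1[t'] \big) J \psi[t'] \, dt'.
\]
This is bounded pointwise by a multiple of $\omega_n \mu$, where
\[
\omega_n(t,x) = \int_{|t'-t| \leq 2^{1-n}} |\partial_t \alpha_1(t',x)| \, dt'.
\]
Young's convolution inequality in $t$ and \eqref{a.basic} give $\|\omega_n\| \lesssim 2^{-n/2}$.

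Fix a smooth $0 \leq \chi \leq 1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $m \geq n$, put
\[
g' = \chi(\mu/\lambda_m) \, g, \qquad \rho = c_n + b_m + e_m.
\]
By the Leibniz rule,
\[
|D' g'| \lesssim |S_n D' \psi| + \lambda_m \omega_n + 1_{\lambda_m \leq \mu \leq 2\lambda_m} |D\mu|.
\]
Together with \eqref{a.tail}, this gives
\begin{equation} \label{a.three}
\|g - g'\| \lesssim 2^{-m} \rho, \qquad \|g'\| \leq 2^{-n} \rho, \qquad \|D' g'\| \lesssim 2^{(m-n)/2} \rho.
\end{equation}

\subsection{Completion of the Proof}

Let $P'_l$ be the Littlewood--Paley operators of $(h,D')$ at each time. Lemma \ref{l.int}, applied to the identity map, gives $\|Q_j P'_l\| \lesssim 2^{-|j-l|}$ uniformly in $t$. For $j = n+d$, \eqref{a.three} then yields
\begin{align*}
\|Q_j g\| &\lesssim 2^{-m} \rho + \sum_{l \leq n} 2^{l-j} 2^{-n} \rho + \sum_{l>n} 2^{-|j-l|} 2^{-l} 2^{(m-n)/2} \rho \\
&\lesssim \big( 2^{-m} + (1+d) 2^{-j} 2^{(m-n)/2} \big) \rho.
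\end{align*}
Choose $m = n + \lfloor 2d/3 \rfloor$. For fixed $d$, the numbers $\rho$ are bounded in $\ell^2_n$, uniformly in $d$. This proves \eqref{a.goal}.

Finally, set
\[
z_{j,n} = 2^{j/2} [\psi_{j,n}] = 2^{(j+n)/2} \|Q_j T_n \psi\|^{1/2} \|Q_j 2^{-n} \partial_t T_n \psi\|^{1/2}.
\]
Consider the $\ell^2$-norm of $z_{j,n}$ along the diagonal $j-n=d$. For $d \geq 0$, it is $\lesssim (1+d) 2^{-d/6}$, by \eqref{a.goal} for both choices of $S_n$. For $d<0$, it is $\lesssim 2^{d/2}$, since $\|Q_j S_n \psi\| \leq 2^{-n} c_n$. These bounds are summable over $d \in \mathbb{Z}$, so Minkowski's inequality gives $\|\sum_n z_{j,n}\|_{\ell^2_j} \lesssim 1$. This is \eqref{e.mixed}. \qed

\begin{thebibliography}{99}

\bibitem{AF} E. Acerbi and N. Fusco, \emph{Semicontinuity problems in the calculus of variations}, Arch. Rational Mech. Anal. \textbf{86} (1984), 125--145.

\bibitem{AS} S. Alexakis and A. Shao, \emph{On the geometry of null cones to infinity under curvature flux bounds}, arXiv:1303.1260.

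\bibitem{CK} D. Christodoulou and S. Klainerman, \emph{The global nonlinear stability of the Minkowski space}, Princeton University Press, 1993.

\bibitem{CG} S. Czimek and O. Graf, \emph{The canonical foliation on null hypersurfaces in low regularity}, arXiv:1909.07345.

\bibitem{D} E. B. Davies, \emph{Heat kernels and spectral theory}, Cambridge University Press, 1989.

\bibitem{HSU} H. Hess, R. Schrader, and D. A. Uhlenbrock, \emph{Kato's inequality and the spectral distribution of Laplacians on compact Riemannian manifolds}, J. Differential Geom. \textbf{15} (1980), 27--37.

\bibitem{Ki} J. Kinnunen, \emph{The Hardy--Littlewood maximal function of a Sobolev function}, Israel J. Math. \textbf{100} (1997), 117--124.

\bibitem{KRc} S. Klainerman and I. Rodnianski, \emph{Causal geometry of Einstein-vacuum spacetimes with finite curvature flux}, Invent. Math. \textbf{159} (2005), 437--529.

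\bibitem{KRg} S. Klainerman and I. Rodnianski, \emph{A geometric approach to the Littlewood--Paley theory}, Geom. Funct. Anal. \textbf{16} (2006), 126--163.

\bibitem{KRt} S. Klainerman and I. Rodnianski, \emph{Sharp trace theorems for null hypersurfaces on Einstein metrics with finite curvature flux}, Geom. Funct. Anal. \textbf{16} (2006), 164--229.

\bibitem{K} W. Klingenberg, \emph{Contributions to Riemannian geometry in the large}, Ann. of Math. \textbf{69} (1959), 654--666.

\bibitem{O} T. Ozawa, \emph{On critical cases of Sobolev's inequalities}, J. Funct. Anal. \textbf{127} (1995), 259--269.

\bibitem{S} A. Shao, \emph{New tensorial estimates in Besov spaces for time-dependent $(2+1)$-dimensional problems}, arXiv:1202.1295.

\bibitem{W1} Q. Wang, \emph{On the geometry of null cones in Einstein-vacuum spacetimes}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{26} (2009), 285--328.

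\bibitem{W2} Q. Wang, \emph{On Ricci coefficients of null hypersurfaces with time foliation in Einstein vacuum space-time}, arXiv:1006.5963.

\bibitem{Y} L. C. Young, \emph{An inequality of the H\"older type, connected with Stieltjes integration}, Acta Math. \textbf{67} (1936), 251--282.

\end{thebibliography}

\end{document}
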